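\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{A short proof of the Morse index theorem\\ for regular Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bp}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\qe}{\hfill{\rm Q.E.D.}\medskip}

\begin{document}

\maketitle

\begin{abstract}
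{\it We give a short proof of Zhu's theorem that the spectral flow of the index
forms of a regular Lagrangian system is given by Maslov-type indices. Completing
a square in two ways shows that both sides are computed, locally in the
parameter, by the same Hermitian matrix.}
\end{abstract}

\section{Introduction}

For a geodesic in a Riemannian manifold, the Morse index theorem computes the
index of the second variation by counting conjugate points. In 1976,
J.~J.~Duistermaat \cite{Du} extended it to Lagrangian systems with positive
definite leading coefficient and general boundary conditions. If the leading
coefficient is only invertible, as in semi-Riemannian geometry, the Morse index
may be infinite, and the spectral flow takes its place. After the work of
P.~Piccione and D.~V.~Tausk \cite{PT}, C.~Zhu \cite{Zh01} proved an index theorem
for this case in 2001, with no nondegeneracy assumption. His proof has three
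steps.
\begin{description}
\item[(1)] The index forms are related to a path of unbounded differential
operators.
\item[(2)] The two spectral flows are shown to agree, by perturbing to regular
crossings and comparing crossing forms.
\item[(3)] The spectral flow formula of B.~Booss-Bavnbek and K.~Furutani
\cite{BF} is applied to the differential operators.
\end{description}
The revised version \cite{Zh05} covers systems of higher order and avoids the
perturbation, but still passes through unbounded operators, following \cite{BZ}.
Spectral flows can also be compared along monotone paths, as in \cite{HW}, and
formulas of type (3) have received an elementary proof \cite{IJW} and extensions
to singular operators \cite{HPW}. For geodesics with fixed endpoints there are
proofs by partial signatures \cite{GPP}, by a winding number \cite{MPP} and by
$K$-theory \cite{Wa}.

In this paper we prove Zhu's theorem without any of the three steps. We use only
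bounded operators, and we never differentiate with respect to the parameter.
Locally in the parameter, adding a Robin boundary term makes the index form
nondegenerate. Two changes of variables then reduce its spectral flow to that of
a $2n\times2n$ Hermitian matrix. The same matrix represents the two Lagrangian
subspaces in a chart, so it also gives the Maslov index.

The setting is as follows; see \cite[\S1]{Zh01} for its derivation from a
variational problem. Let $p_s(t)$, $q_s(t)$, $r_s(t)$ be complex $n\times n$
matrices, continuous in $(s,t)\in[0,1]\times[0,T]$, with $p_s(t)$ and $r_s(t)$
Hermitian and $p_s(t)$ invertible. The {\bf index forms} on
$H^1=H^1([0,T],\C^n)$ are
\[
\I_s(x,z)=\int_0^T\big((p_s\dot x+q_sx,\dot z)+(q_s^*\dot x+r_sx,z)\big)\,dt .
\]
A subspace $R\subset\C^{2n}$ determines the spaces
\begin{align*}
H_R&=\{x\in H^1;\ (x(0),x(T))\in R\},\\
W(R)&=\{(y_0,x_0,y_1,x_1)\in\C^{4n};\ (y_0,-y_1)\in R^\perp,\ (x_0,x_1)\in R\}.
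\end{align*}
Let $\gamma_s(t)$, with $\gamma_s(0)=I$, be the fundamental solution of
\begin{equation}\label{ham}
\dot u=Jb_su,\qquad
J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\qquad
b_s=\begin{pmatrix}p_s^{-1}&-p_s^{-1}q_s\\
-q_s^*p_s^{-1}&q_s^*p_s^{-1}q_s-r_s\end{pmatrix}.
\end{equation}
The spectral flow $\sfl$ and the Maslov-type index $i_W$ are defined in \S2 and
\S3, with the conventions of \cite{Zh01}. The main theorem is the following.

\begin{Th}\label{main}
The forms $\I_s|_{H_R}$ are a continuous path of Fredholm forms, and
\[
-\sfl\{\I_s|_{H_R};\ 0\le s\le1\}=i_{W(R)}(\gamma_1)-i_{W(R)}(\gamma_0).
\]
\end{Th}

This is \cite[Theorem 1.1]{Zh01}, except that $p$ is assumed there to be $C^1$
and here only to be continuous. The other main results of \cite{Zh01} follow from
the same argument. Write $m^+$ and $m^-$ for the positive and negative Morse
indices, and set $S=\{y\in\C^n;\ (y,-y)\in R^\perp\}$.

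\begin{Th}\label{shear}
If $P(t)$, $0\le t\le T$, is a continuous path of Hermitian matrices and
$\gamma=\left(\begin{smallmatrix}I&0\\ P&I\end{smallmatrix}\right)$, then
$i_{W(R)}(\gamma)=m^+(P(T)|_S)-m^+(P(0)|_S)$.
\end{Th}

\begin{Cor}[Duistermaat]\label{duis}
If $p_1$ is positive definite, then
$m^-(\I_1|_{H_R})=i_{W(R)}(\gamma_1)-\dim S$.
\end{Cor}

For a change of frame $a\in C^1([0,T],\Gl(n,\C))$, let $\gamma_1'$ be the
fundamental solution that belongs to the index form $\I_1(ax,az)$, and let
$R'=\{(x_0,x_1);\ (a(0)x_0,a(T)x_1)\in R\}$. We write $\Gr$ for the graph of a
linear map.

\begin{Th}\label{frame}
$i_{W(R')}(\gamma_1')-i_{W(R)}(\gamma_1)
=\dim(\Gr(I)\cap R')-\dim(\Gr(I)\cap R)$.
\end{Th}

The ideas we combine have a history. That the index of a generating family
computes a Maslov index is a principle found in C.~Viterbo \cite{Vi}, and the
Lagrangian subspace (\ref{Lambda}) below is familiar from constrained
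optimization \cite{AB}. Proposition \ref{key} is an instance of this principle.
It can also be read as a statement about symplectic reduction, and in that form
the closest work we know is that of H.~Vit\'orio \cite{Vit}; see also \cite{HPW}.
Completing the square in a block form is the method of the Schur complement
\cite{Ha} and of the Birman--Schwinger principle. Boundary maps were used to
compare eigenvalue counts by L.~Friedlander \cite{Fr}. Our contribution is the
direct proof in \S4.1, which treats all boundary conditions and all degeneracies
at once. It relies only on the properties of the spectral flow listed in \S2.

We recall the spectral flow in \S2 and the Maslov-type index in \S3. The results
stated above are proved in \S4.

\section{Spectral flow}

\subsection{Definition of the spectral flow}

All paths of operators are norm continuous.

\begin{Def}\label{defsf}\rm
(1) Let $A_s$, $0\le s\le1$, be a path of bounded selfadjoint Fredholm operators.
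Choose $0=s_0<\dots<s_N=1$ and $\epsilon_k>0$ such that, for $s\in[s_{k-1},s_k]$,
the numbers $\pm\epsilon_k$ are not in the spectrum of $A_s$, and the spectral
projection of $A_s$ for $[-\epsilon_k,\epsilon_k]$ has finite rank. Let $n_k(s)$
be the number of eigenvalues of $A_s$ in $(-\epsilon_k,0)$, with multiplicity.
The {\bf spectral flow} is
\[
\sfl\{A_s\}=\sum_{k=1}^N\big(n_k(s_{k-1})-n_k(s_k)\big).
\]

(2) For a path of unitary matrices $U_s$ we use the same definition, with
$\epsilon_k<\pi$ and with the arguments of the eigenvalues in place of the
eigenvalues. The {\bf nullity} is $\dim\ker A_s$ in case (1) and
$\dim\ker(U_s-I)$ in case (2).

(3) A Hermitian form $(Ax,z)$ is {\bf Fredholm} if $A$ is. The spectral flow of a
path of such forms is that of the representing operators.
\end{Def}

The spectral flow does not depend on the choices, and it has the following
standard properties (\cite{Ph,ZL}; for unitary paths see also \cite{BF}).
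\begin{description}
\item[(S1)] It is additive under catenation and under orthogonal direct sums.
\item[(S2)] It is invariant under homotopies with fixed endpoints.
\item[(S3)] It is zero for a path of constant nullity.
\item[(S4)] If all $m^-(A_s)$ are finite, then $\sfl\{A_s\}=m^-(A_0)-m^-(A_1)$.
\end{description}

\subsection{Deformations that preserve the nullity}

\begin{Lemma}\label{deform}
(1) For a continuous family $A_{s,\theta}$, $(s,\theta)\in[0,1]^2$, of either
kind, whose nullity does not depend on $\theta$, we have
$\sfl\{A_{s,0}\}=\sfl\{A_{s,1}\}$.

(2) Let $Q_s$ be a path of Fredholm forms, and $N_s$ a path of bounded operators
with $N_s^2=0$. Then the substitution $I+N_s$ in $Q_s$ does not change the
spectral flow.
\end{Lemma}

\bp The sides $s=0$ and $s=1$ of the square contribute nothing by (S3), so (1)
follows from (S1) and (S2). For (2), apply (1) to the invertible substitutions
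$I+\theta N_s$. \qe

\section{Maslov-type index theory}

\subsection{Definition of the index}

Let $V$ be a finite dimensional Hermitian space with symplectic form
$(j\,\cdot,\cdot)$, where $j^*=-j$ and $j^2=-I$. Its Lagrangian subspaces are the
graphs of the unitary maps from $V_+$ to $V_-$, where $V_\pm=\ker(j\mp\ii)$.

\begin{Def}\rm
The {\bf Maslov index} of two paths of Lagrangian subspaces $\Lambda_s=\Gr(U_s)$
and $\Lambda_s'=\Gr(U_s')$ is
\[
i(\Lambda_s,\Lambda_s')=-\sfl\{U_s'^{-1}U_s\}.
\]
For a path $\gamma$ of symplectic $2n\times2n$ matrices and a Lagrangian subspace
$W$ of $V=\C^{4n}$, with $j=\diag(-J,J)$, the {\bf Maslov-type index} is
$i_W(\gamma)=i(\Gr(\gamma(t)),W)$.
\end{Def}

The nullity of $U_s'^{-1}U_s$ is $\dim(\Lambda_s\cap\Lambda_s')$. Hence, by Lemma
\ref{deform}(1), a deformation of the pair that preserves this dimension
preserves the Maslov index.

Put $E=\C^{2n}$. From now on we identify $\C^{4n}$ with $E\oplus E$ by the unitary
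map
\begin{equation}\label{coord}
(y_0,x_0,y_1,x_1)\longmapsto(w,\xi),\qquad w=(-y_0,y_1),\quad \xi=(x_0,x_1).
\end{equation}
In these coordinates $j(w,\xi)=(-\xi,w)$ and $W(R)=R^\perp\oplus R$.

\subsection{The index in a chart}

For $\lambda\in\R$ and a Hermitian matrix $G$ on $E$, define the Lagrangian
subspace
\[
L_\lambda(G)=\{(v-\lambda Gv,\,Gv);\ v\in E\}.
\]
Since $v=w+\lambda\xi$, we have $L_\lambda(G)\cap L_\lambda(D)\cong\ker(G-D)$. The
next lemma is the usual local formula for the Maslov index (cf.\ \cite{RS}). We
prove it in order to fix the signs and the endpoint convention.

\begin{Lemma}\label{chart}
For a path $G_s$ of Hermitian matrices and a Hermitian matrix $D$, we have
$i(L_\lambda(G_s),L_\lambda(D))=-\sfl\{D-G_s\}$.
\end{Lemma}

\bp The subspaces $L_{\theta\lambda}(G_s-(1-\theta)D)$ and
$L_{\theta\lambda}(\theta D)$ meet in dimension $\dim\ker(G_s-D)$ for all
$\theta\in[0,1]$. So we may assume that $\lambda=0$ and $D=0$. Identify $V_\pm$
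with $E$ by $e\mapsto(e,\mp\ii e)$. The components of $(v,G_sv)$ in $V_\pm$ are
then $\frac12(v\pm\ii G_sv)$. Hence $U'=I$ and
\[
U_s=(I-\ii G_s)(I+\ii G_s)^{-1}=\exp\big(2\ii\arctan(-G_s)\big).
\]
By Definition \ref{defsf}, $\sfl\{U_s\}=\sfl\{-G_s\}$. \qe

\section{Proof of the main results}

\subsection{Reduction to a matrix}

\begin{Prop}\label{key}
Let $X$ be a Hilbert space and $\tau:X\to E$ a bounded surjection. Let $A_s$ be a
path of bounded selfadjoint Fredholm operators on $X$ with
$\ker A_s\cap\ker\tau=\{0\}$. Then
\begin{equation}\label{Lambda}
\Lambda_s=\{(w,\tau x);\ w\in E,\ x\in X,\ A_sx=\tau^*w\}
\end{equation}
is a continuous path of Lagrangian subspaces. If $A_s^R$ is the compression of
$A_s$ to $X_R=\tau^{-1}(R)$, then
\[
-\sfl\{A_s^R\}=i(\Lambda_s,\,R^\perp\oplus R).
\]
\end{Prop}

\bp The operators $A_s^R$ are Fredholm because $X_R$ is closed and of finite
codimension. Let $\Pi$ be the orthogonal projection of $E$ onto $R$.

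\medskip
{\bf Step 1.} {\it The Maslov index.}
Fix $s$. If $\lambda\in\R$ and $x\ne0$ satisfy $(A_s+\lambda\tau^*\tau)x=0$, then
$\tau x\neq0$ by hypothesis. For two such pairs $(\lambda,x)$ and $(\lambda',x')$,
the symmetry of $A_s$ gives $(\lambda-\lambda')(\tau x,\tau x')=0$. So the
selfadjoint Fredholm operator
\[
B_s=A_s+\lambda\tau^*\tau
\]
is invertible for all but at most $\dim E$ real values of $\lambda$. Invertibility
is an open condition, and both sides of our formula are additive under
catenation. After subdividing the interval, we may therefore assume that one
$\lambda\ne0$ makes all $B_s$ invertible. Set
\[
G_s=\tau B_s^{-1}\tau^*,\qquad D=\lambda^{-1}\Pi .
\]
With $v=w+\lambda\tau x$, the equation $A_sx=\tau^*w$ reads $B_sx=\tau^*v$. Thus
$\Lambda_s=L_\lambda(G_s)$, which is Lagrangian and continuous in $s$. Also
$R^\perp\oplus R=L_\lambda(D)$. Lemma \ref{chart} gives
\begin{equation}\label{maslov}
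i(\Lambda_s,\,R^\perp\oplus R)=-\sfl\{D-G_s\}.
\end{equation}

{\bf Step 2.} {\it The spectral flow.}
On $X\oplus E$ consider the Fredholm quadratic forms
\[
Q_s(x,v)=(B_sx,x)-2\re(v,\tau x)+(Dv,v).
\]
Completing the square in $x$ gives
\begin{equation}\label{first}
Q_s(x+B_s^{-1}\tau^*v,\,v)=(B_sx,x)+((D-G_s)v,v).
\end{equation}

Next we complete the square in $v$. Let $h$ be the orthogonal projection of $x$
onto $X_R$, and let $\eta=(I-\Pi)\tau x$. Since $\tau$ is onto, $x-h=\ell\eta$ for
a fixed isomorphism $\ell$ from $R^\perp$ to $X_R^\perp\subset X$. Splitting
$\tau x=\Pi\tau x+\eta$, we get
\[
Q_s(x,v)=(A_sx,x)+\lambda|\eta|^2-2\re(v,\eta)
+\lambda^{-1}|\Pi v-\lambda\Pi\tau x|^2 .
\]
Define $K_s:X\to E$ by
$K_sx=\lambda\Pi\tau x+\frac12\big(\lambda\eta+\ell^*A_s(x+h)\big)$. The second
summand lies in $R^\perp$, so $\Pi K_sx=\lambda\Pi\tau x$ and
\[
2\re(K_sx,\eta)=\lambda|\eta|^2+\re(A_s(x+h),x-h)
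=\lambda|\eta|^2+(A_sx,x)-(A_sh,h).
\]
Therefore
\begin{equation}\label{second}
Q_s(x,\,v+K_sx)=(A_s^Rh,h)+\big(\lambda^{-1}|\Pi v|^2-2\re(v,\eta)\big).
\end{equation}

Lemma \ref{deform}(2) applies to the substitutions in (\ref{first}) and
(\ref{second}), and both right-hand sides are orthogonal direct sums. In
(\ref{first}) the operators $B_s$ are invertible. In (\ref{second}) the last term
is a form on $X_R^\perp\oplus E$ that does not depend on $s$. By (S1) and (S3),
\[
\sfl\{D-G_s\}=\sfl\{Q_s\}=\sfl\{A_s^R\}.
\]
Together with (\ref{maslov}), this proves the proposition. \qe

\subsection{The index theorem}

\noindent{\bf Proof of Theorem \ref{main}.}\hspace{2mm}
Take $X=H^1$ and $\tau x=(x(0),x(T))$, so that $\tau$ is onto and $X_R=H_R$. Let
$A_s$ represent $\I_s$. It is selfadjoint and depends continuously on $s$.

The map $x\mapsto(\dot x,x(0))$ is an isomorphism of $H^1$ onto $L^2\oplus\C^n$,
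and $p_s$ is invertible on $L^2$. So the form
$\int_0^T(p_s\dot x,\dot z)\,dt+(x(0),z(0))$ is represented by an invertible
operator. This operator differs from $A_s$ by a compact one, because $H^1$ embeds
compactly in $C([0,T],\C^n)$. Hence $A_s$ is Fredholm.

The equation $A_sx=\tau^*w$ means that $\I_s(x,z)=(w,\tau z)$ for all $z\in H^1$.
Put $y=p_s\dot x+q_sx$. The equation holds for all $z$ with $\tau z=0$ if and only
if $y\in H^1$ and $\dot y=q_s^*\dot x+r_sx$, that is, if and only if $u=(y,x)$
solves (\ref{ham}). In that case integration by parts gives
\[
\I_s(x,z)=(y(T),z(T))-(y(0),z(0))\qquad\mbox{for all }z\in H^1.
\]
Thus $A_sx=\tau^*w$ if and only if $u$ solves (\ref{ham}) and $w=(-y(0),y(T))$.
By (\ref{coord}), this says that $\Lambda_s=\Gr(\gamma_s(T))$. If $A_sx=0$ and
$\tau x=0$, then $u(0)=0$, and so $x=0$. Proposition \ref{key} now gives
\[
-\sfl\{\I_s|_{H_R}\}=i_{W(R)}\big(\gamma_s(T);\ 0\le s\le1\big).
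\]
Finally, $\gamma_s(t)$ is continuous on the rectangle $[0,1]\times[0,T]$ and
equals $I$ on the side $t=0$. By (S1)--(S3), the right-hand side is
$i_{W(R)}(\gamma_1)-i_{W(R)}(\gamma_0)$. \qe

\begin{Rem}\rm
Here $G_s$ is the Robin-to-Dirichlet map. For a solution $(y,x)$ of (\ref{ham}),
it sends $(\lambda x(0)-y(0),\,\lambda x(T)+y(T))$ to $(x(0),x(T))$. It does not
depend on the boundary condition, which enters only through $D=\lambda^{-1}\Pi$.
\end{Rem}

\subsection{Triangular paths and change of frame}

The remaining results come from Proposition \ref{key} with $X$ of finite
dimension. The following formula is a form of \cite[Theorem 2.2]{Zh05}.

\begin{Lemma}\label{tri}
Let $c(t)$ and $P(t)$, $0\le t\le T$, be continuous paths of invertible and of
Hermitian $n\times n$ matrices respectively. Define $\delta_t:R\to\C^n$ by
$\delta_t(x_0,x_1)=c(t)x_1-x_0$, and let $S_t=(\im\delta_t)^\perp$. Then
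\[
i_{W(R)}\begin{pmatrix}c^*&0\\ c^{-1}P&c^{-1}\end{pmatrix}
=\Big[\,m^+(P(t)|_{S_t})-\dim\ker\delta_t\,\Big]_{t=0}^{t=T}.
\]
\end{Lemma}

\bp Take $X=E\oplus\C^n$ and $\tau(\xi,y)=\xi=(x_0,x_1)$. Let $A_t$ represent the
form $2\re(y,cx_1-x_0)-(Py,y)$. The equation $A_t(\xi,y)=\tau^*w$ says that
\[
w=(-y,c^*y),\qquad cx_1-x_0=Py.
\]
So $\ker A_t\cap\ker\tau=\{0\}$, and $\Lambda_t$ is the graph of the given matrix.
By Proposition \ref{key} and (S4), its index is $m^-(A_T^R)-m^-(A_0^R)$.

Modulo the null directions $\ker\delta_t$, the form of $A_t^R$ is
$2\re(y,\zeta)-(Py,y)$, where $\zeta=\delta_t\xi$ ranges over $S_t^\perp$. Write
$y=y'+y''$ with $y'\in S_t$ and $y''\in S_t^\perp$. Adding to $\zeta$ the
$S_t^\perp$-component of $\frac12P(y+y')$ turns the form into
$2\re(y'',\zeta)-(Py',y')$. Hence
\[
m^-(A_t^R)=\dim S_t^\perp+m^+(P|_{S_t})
=\dim R-\dim\ker\delta_t+m^+(P|_{S_t}),
\]
and the lemma follows. \qe

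\noindent{\bf Proof of Theorem \ref{shear}.}\hspace{2mm}
Take $c=I$ in Lemma \ref{tri}. Then $\delta_t$ is constant and $S_t=S$. \qe

\noindent{\bf Proof of Corollary \ref{duis}.}\hspace{2mm}
Apply Theorem \ref{main} to the coefficients $(p_1,sq_1,sr_1)$. Each form is a
compact perturbation of a coercive one, and $\I_0\ge0$. By (S4), the left-hand
side of the theorem is $m^-(\I_1|_{H_R})$. The path $\gamma_0$ is that of Theorem
\ref{shear} with $P(t)=\int_0^tp_1^{-1}$, so $i_{W(R)}(\gamma_0)=\dim S$. \qe

\noindent{\bf Proof of Theorem \ref{frame}.}\hspace{2mm}
The form $\I_1(ax,az)$ has coefficients $p'=a^*p_1a$ and
$q'=a^*(p_1\dot a+q_1a)$. So $p'\dot x+q'x=a^*y$, where
$y=p_1\frac{d}{dt}(ax)+q_1ax$. Multiplication by $a$ is a bijection of
$\ker\tau\subset H^1$. The description of the solutions of (\ref{ham}) in \S4.2
therefore gives
\[
\gamma_1'(t)=d(t)\gamma_1(t)d(0)^{-1},\qquad d=\diag(a^*,a^{-1}).
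\]
This path is homotopic, with fixed endpoints, to $d(t)d(0)^{-1}$ followed by
$d(T)\gamma_1(t)d(0)^{-1}$.

To the first piece apply Lemma \ref{tri}, with $R'$ in place of $R$, $P=0$ and
$c=a(0)^{-1}a$. We have $\ker\delta_0=\Gr(I)\cap R'$ and
$\ker\delta_T\cong\Gr(I)\cap R$. So the index of this piece is
$\dim(\Gr(I)\cap R')-\dim(\Gr(I)\cap R)$.

For the second piece put $g=\diag(a(0),a(T))$. The symplectic map
$(w,\xi)\mapsto(g^*w,g^{-1}\xi)$ takes $\Gr(\gamma_1(t))$ to the graph of this
piece, and it takes $W(R)$ to $W(R')$. Joining $g$ to $I$ in $\Gl(2n,\C)$ gives a
deformation that preserves the dimensions of the intersections. By Lemma
\ref{deform}(1), the index of the second piece is $i_{W(R)}(\gamma_1)$. \qe

\begin{thebibliography}{99}

\bibitem{AB} A. Agrachev and I. Beschastnyi, Symplectic geometry of constrained
optimization. arXiv:1705.06103.

\bibitem{BF} B. Booss-Bavnbek and K. Furutani, The Maslov index: a functional
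analytical definition and the spectral flow formula. {\it Tokyo J. Math.} 21
(1998), 1--34.

\bibitem{BZ} B. Booss-Bavnbek and C. Zhu, General spectral flow formula for fixed
maximal domain. arXiv:math/0504125.

\bibitem{Du} J. J. Duistermaat, On the Morse index in variational calculus.
{\it Adv. Math.} 21 (1976), 173--195.

\bibitem{Fr} L. Friedlander, Some inequalities between Dirichlet and Neumann
eigenvalues. {\it Arch. Rational Mech. Anal.} 116 (1991), 153--160.

\bibitem{GPP} R. Giamb\`o, P. Piccione and A. Portaluri, On the Maslov index of
symplectic paths that are not transversal to the Maslov cycle. Semi-Riemannian
index theorems in the degenerate case. arXiv:math/0306187.

\bibitem{Ha} E. V. Haynsworth, Determination of the inertia of a partitioned
Hermitian matrix. {\it Linear Algebra Appl.} 1 (1968), 73--81.

\bibitem{HPW} X. Hu, A. Portaluri and L. Wu, Graph continuity and spectral flow
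for singular Sturm--Liouville families with varying domains. arXiv:2611.39470.

\bibitem{HW} X. Hu and L. Wu, Decomposition of spectral flow and Bott-type
iteration formula. arXiv:1808.04268.

\bibitem{IJW} M. Izydorek, J. Janczewska and N. Waterstraat, The Maslov index and
the spectral flow---revisited. {\it Fixed Point Theory Appl.} 2019:5.

\bibitem{MPP} M. Musso, J. Pejsachowicz and A. Portaluri, A Morse index theorem
for perturbed geodesics on semi-Riemannian manifolds. {\it Topol. Methods
Nonlinear Anal.} 25 (2005), 69--99.

\bibitem{Ph} J. Phillips, Self-adjoint Fredholm operators and spectral flow.
{\it Canad. Math. Bull.} 39 (1996), 460--467.

\bibitem{PT} P. Piccione and D. V. Tausk, The Morse index theorem in
semi-Riemannian geometry. {\it Topology} 41 (2002), 1123--1159.

\bibitem{RS} J. Robbin and D. Salamon, The Maslov index for paths. {\it Topology}
32 (1993), 827--844.

\bibitem{Vi} C. Viterbo, Intersection de sous-vari\'et\'es lagrangiennes,
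fonctionnelles d'action et indice des syst\`emes hamiltoniens. {\it Bull. Soc.
Math. France} 115 (1987), 361--390.

\bibitem{Vit} H. Vit\'orio, The spectral flow of a restriction to a subspace and
the Maslov indices in a symplectic reduction. arXiv:2410.06930.

\bibitem{Wa} N. Waterstraat, A $K$-theoretic proof of the Morse index theorem in
semi-Riemannian geometry. arXiv:1007.1190.

\bibitem{Zh01} C. Zhu, The Morse index theorem for regular Lagrangian systems.
arXiv:math/0109117.

\bibitem{Zh05} C. Zhu, A generalized Morse index theorem. arXiv:math/0504126.

\bibitem{ZL} C. Zhu and Y. Long, Maslov-type index theory for symplectic paths and
spectral flow (I). {\it Chinese Ann. Math. Ser. B} 20 (1999), 413--424.

\end{thebibliography}

\end{document}
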